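\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[A short proof of the Bott-integrability criterion]{A short proof of the
Bott-integrability criterion for overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geiges, Hedicke and Sa\u{g}lam that
the Bott-integrable overtwisted contact structures on a closed, oriented
$3$-manifold are exactly those with Euler class dual to a graph link. Apart from
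Eliashberg's classification, the proof uses only elementary differential
topology.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a direct proof of the criterion, due to
Geiges, Hedicke and Sa\u{g}lam~\cite{ghs-ot}, for an overtwisted contact
structure to admit a Bott-integrable Reeb flow. Throughout, $M$ denotes a closed,
connected, oriented $3$-manifold. Contact structures are cooriented and induce
the given orientation, and (co-)homology has integer coefficients. The notion of
integrability comes from~\cite{ghs24}.

\begin{defn}
Let $\alpha$ be a contact form on $M$ with Reeb vector field~$R$. A \emph{Bott
integral} of $\alpha$ is a non-constant Morse--Bott function
$f\co M\rightarrow\R$ with $\rmd f(R)=0$. We call a contact structure \emph{Bott
integrable} if one of its contact forms has a Bott integral.
\end{defn}

By a \emph{graph manifold} we mean a compact, orientable $3$-manifold in which
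some finite family of disjoint tori has only Seifert fibred complementary pieces.
A \emph{graph link} is an oriented, possibly empty link in $M$ such that removing
an open tubular neighbourhood of it leaves a graph manifold.

\begin{thm}[Geiges--Hedicke--Sa\u{g}lam]
\label{thm:main}
Let $\xi$ be an overtwisted contact structure on~$M$. Then $\xi$ is Bott
integrable if and only if there is a graph link in $M$ whose homology class is
Poincar\'e dual to the Euler class~$e(\xi)$.
\end{thm}

\begin{rem}
The theorem is one half of a dynamical dichotomy. Bott-integrable Reeb flows have
zero topological entropy, by a result of Paternain~\cite{pate91}. If $e(\xi)$ is
not dual to a graph link, then every Reeb flow of $\xi$ has positive entropy.
This was shown in~\cite{ghs-ent}, using the work of Cristofaro-Gardiner and
Edtmair~\cite{cged} on Birkhoff sections and Taubes's proof of the Weinstein
conjecture. None of these results is used below.
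\end{rem}

In~\cite{ghs-ot}, the `only if' part is proved with the help of normal forms and
perturbations for critical surfaces, together with the structure theory of
integrable systems~\cite{bofo04}. The `if' part rests on Yano's
description~\cite{yano-links} of the homology classes of graph links, and hence
on the prime and JSJ decompositions, with a separate case for summands
$S^1\times S^2$. It also requires open books, fibre connected sums, contact
connected sums, and the case $M=S^3$ from~\cite{ghs24}. Our proof needs none of
these.

In Section~\ref{section:Euler} we prove the `only if' part by cutting $M$ along
regular levels of the integral. Critical surfaces cause no trouble, because
every homology class in a neighbourhood of such a surface is represented by
Seifert fibres.

For the `if' part we work with the decomposition of $M$ supplied by the given
graph link. It consists of \emph{blocks} $\Sigma\times S^1$, with $\Sigma$
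planar, joined by \emph{necks} $[0,1]\times T^2$. In
Section~\ref{section:blocks} we recall from~\cite{ghs24} how any such
decomposition yields a Bott-integrable contact form, and we observe that the
homotopy class of its Reeb vector field depends only on the decomposition. It
therefore suffices to find the right decomposition. The contact form is built
once, at the end, and is never modified.

The key step is taken in Section~\ref{section:neck}. Every framed link in a neck
is framed cobordant to a stack of linear curves on parallel tori, and each such
curve can be produced by inserting two more blocks. This deals with the
$2$-dimensional and the $3$-dimensional homotopy obstruction at the same time.
The proof is assembled in Section~\ref{section:proof}, and
Section~\ref{section:examples} contains some examples.

The homotopical part of the argument has precedents in the theory of non-singular
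Morse--Smale flows. Yano~\cite{yano-nms} determined the homotopy classes of such
flows on graph manifolds; see also Dufraine~\cite{dufr} and Sahamie~\cite{saha}.
These authors change the homotopy class by reversing a periodic orbit, as we do
in Lemma~\ref{lem:model}, and then correct the $3$-dimensional invariant in a
separate step. Further sources are credited where they are used.

\section{The Euler class}
\label{section:Euler}
In this section we prove the `only if' part of Theorem~\ref{thm:main}, which
holds for tight contact structures as well.

\subsection{Cutting along regular levels}
Let $\xi=\ker\alpha$, and let $f$ be a Bott integral of~$\alpha$. The nowhere
vanishing vector field $R$ is tangent to the regular levels of~$f$ and to the
critical set $\Crit(f)$. So the regular levels are unions of tori, and each
component of $\Crit(f)$ is a circle, a torus or a Klein bottle. Choose a small
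$\varepsilon>0$, and cut $M$ along the levels $c\pm\varepsilon$, where $c$ runs
through the critical values. We call the resulting components \emph{pieces}.

As in~\cite{ghs-ot}, consider the section $Y$ of $\xi$ with
$i_Y\rmd\alpha=-\rmd f$. Its zero set is $\Crit(f)$. Along a critical circle it
vanishes transversely, since there the Hessian of $f$ is non-degenerate
on~$\xi$. Perturb $Y$ near the critical surfaces to make it transverse to the
zero section everywhere. Its zero set is now an oriented link that is dual to
$e(\xi)$ and misses the cutting tori. For each piece~$Q$, let $u_Q\in H_1(Q)$ be
the class of the part of this link lying in~$Q$.

\subsection{Seifert fibrations of the pieces}
A tubular neighbourhood of a Klein bottle in $M$ is diffeomorphic to the mapping
torus $\nu K$ of the involution $(t,\varphi)\mapsto(-t,-\varphi)$ of the annulus
$[-1,1]\times S^1$. The suspension flow defines a Seifert fibration of $\nu K$
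over a disc, with two exceptional fibres $a,b$ of order~$2$. Their classes
generate $H_1(\nu K)$, and $2a=2b$ is the class of a regular fibre.

That saddle levels have Seifert fibred neighbourhoods is due to Fomenko; see
\cite[Chapter~3]{bofo04}. In the presence of a contact form this has a quick
proof, which is part~(ii) below.

\begin{lem}
\label{lem:pieces}
Every piece $Q$ has a Seifert fibration for which $u_Q$ is represented by a union
of distinct, suitably oriented interior fibres.
\end{lem}

\begin{proof}
A piece without critical points is a thickened torus, and $u_Q=0$. Two cases
remain.

(i) Suppose $f$ has a local extremum along a critical component in~$Q$. This
includes all critical surfaces. By the Morse--Bott lemma, $Q$ is a tubular
neighbourhood of that component. So $Q$ is a solid torus, a thickened torus,
or~$\nu K$. In the first two cases, $u_Q$ is a multiple of a primitive class, and
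that class is the fibre of a product fibration of~$Q$. In the third case, $u_Q$
is the sum of a multiple of the regular fibre and one of $0$, $a$, $b$, $a+b$.

(ii) Suppose all critical components in $Q$ are saddle circles, at level~$c$,
say. Then $u_Q$ is represented by these circles, suitably oriented, and we need
to make them fibres. By the Morse--Bott lemma and the orientability of~$M$, each
such circle $\gamma$ has a neighbourhood that is the mapping torus of
$\pm\mathrm{id}$ on a disc in the $(x,y)$-plane, with $f=c-x^2+y^2$. The
suspension flow gives a Seifert fibration of this neighbourhood, with $\gamma$ as
a fibre.

Set $F=Q\cap\{f=c-\varepsilon\}$. By Morse--Bott theory, $Q$ is obtained from
$F\times[0,1]$ by attaching one fibred round handle with core $\gamma$ for
each~$\gamma$. The attaching regions are disjoint fibred annuli in $F$ around the
curves $\{x^2=\varepsilon,\,y=0\}$. Since $\gamma$ is a Reeb orbit and
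$\varepsilon$ is small, these curves are transverse to~$\xi$, so $\alpha$ has
non-zero integral over each of them. On the other hand, $\alpha|_{TF}$ is closed,
because $R$ is tangent to~$F$. Hence the attaching annuli are essential in~$F$.

Disjoint essential annuli in a torus are parallel. So their circle fibration
extends over~$F$, and then over $F\times[0,1]$. Together with the fibrations of
the handles, this is the desired Seifert fibration of~$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `only if' part]
Let $L$ be the union, over all pieces, of the oriented fibres from
Lemma~\ref{lem:pieces}. Then $L$ is dual to~$e(\xi)$, and the level tori cut the
exterior of $L$ into Seifert manifolds.
\end{proof}

\section{Blocks and necks}
\label{section:blocks}

\subsection{Block decompositions}
A \emph{block} is a product $\Sigma\times S^1$, where $\Sigma$ is a compact,
connected surface that embeds in the plane. We write $\theta$ for the coordinate
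on $S^1=\R/2\pi\Z$, and $(t,\varphi)$ for collar coordinates near each boundary
circle of~$\Sigma$, with $\varphi\in S^1$. The vector field $\partial_\theta$ is
part of the data. A \emph{neck} is a copy of $[0,1]\times T^2$ with coordinates
$(r,x_1,x_2)$.

\begin{defn}
A \emph{block decomposition} describes $M$ as the result of gluing finitely many
blocks to finitely many necks along their boundary tori, with a block on one side
and a neck on the other side of each torus. At least one block is required to be
a solid torus, and the gluings have to be \emph{linear}: both sets of coordinates
extend a little across the torus, where $r$ is a function of~$t$, and $(x_1,x_2)$
differs from $(\varphi,\theta)$ by an affine map of~$T^2$.
\end{defn}

The next lemma is standard; cf.~\cite[Section~3.1]{ghs24}.

\begin{lem}
\label{lem:blocks}
If $L\subset M$ is a graph link, then $M$ has a block decomposition in which each
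component of $L$ is the core of a solid torus block.
\end{lem}

\begin{proof}
Cut $M$ into solid tori around the components of $L$ and Seifert pieces of the
exterior. From each Seifert piece, cut out solid tori around the exceptional
fibres and around one regular fibre. What remains is a circle bundle over a
surface with boundary. Cut this surface along two-sided circles into planar
surfaces and M\"obius bands. As $M$ is orientable, the bundle is trivial over the
planar surfaces, and over a M\"obius band its total space is~$\nu K$. The Seifert
fibration described above splits $\nu K$ into two solid tori and the product of a
pair of pants with~$S^1$.

Finally, thicken each cutting torus to a neck. The gluings can be made linear,
since every diffeomorphism of $T^2$ is isotopic to a linear one.
\end{proof}

\subsection{Adapted Reeb flows}
From now on, homotopies of non-singular vector fields are understood to be
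through non-singular vector fields.

\begin{defn}
A non-singular vector field is \emph{adapted} to a block decomposition if it
equals $\partial_\theta$ on every block and is tangent to the tori
$\{r\}\times T^2$ in every neck.
\end{defn}

\begin{lem}
\label{lem:adapted}
Any two vector fields $X_0,X_1$ adapted to the same block decomposition are
homotopic.
\end{lem}

\begin{proof}
Let $V$ be a vector field that vanishes on the blocks and is a positive multiple
of $\partial_r$ in the interior of each neck. The straight-line homotopies from
$X_0$ to $X_0+V$, from there to $X_1+V$, and from there to $X_1$ have no zeros.
\end{proof}

The construction in the next proof is that of \cite[Section~3]{ghs24}. Its first
step goes back to Thurston and Winkelnkemper~\cite{thwi75}.

\begin{prop}
\label{prop:contact}
For every block decomposition of $M$ there is a contact form $\alpha$ with a Bott
integral such that $\ker\alpha$ is overtwisted and the Reeb vector field of
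$\alpha$ is adapted.
\end{prop}

\begin{proof}
\emph{Blocks.} Orient $\Sigma$ so that $\Sigma\times S^1$ has the orientation
of~$M$. Normalise the collar coordinates so that $t\leq0$, with $t=0$ on the
boundary, and $\rmd t\wedge\rmd\varphi>0$. Let $\lambda$ be a $1$-form on
$\Sigma$ equal to $(1+t)\,\rmd\varphi$ near~$\partial\Sigma$. Then
$\int_\Sigma\rmd\lambda>0$ by Stokes, so there is an area form $\omega$ with the
same integral that equals $\rmd\lambda$ near~$\partial\Sigma$. By de Rham's
theorem, $\omega-\rmd\lambda=\rmd\beta$ with $\beta$ supported in the interior.
The form $\alpha=\rmd\theta+\lambda+\beta$ is a positive contact form on the
block, with Reeb vector field~$\partial_\theta$.

\emph{Necks.} We may assume $\rmd r\wedge\rmd x_1\wedge\rmd x_2>0$. Since the
gluings are linear, $\alpha$ extends a little into both ends of the neck in the
form
\[ \alpha=h(r)\bigl(\sin\psi(r)\,\rmd x_1+\cos\psi(r)\,\rmd x_2\bigr),
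\quad h>0.\]
For such a form,
$\alpha\wedge\rmd\alpha=h^2\psi'\,\rmd r\wedge\rmd x_1\wedge\rmd x_2$. Add a
multiple of $2\pi$ to $\psi$ near $r=1$ so that $\psi(1)-\psi(0)>2\pi$. Then
extend $h$ and $\psi$ over $[0,1]$ with $h>0$ and $\psi'>0$. This defines a
contact form on~$M$. On the neck, $\rmd\alpha$ is divisible by~$\rmd r$, so
$\rmd r(R)=0$. Thus $R$ is adapted.

\emph{Overtwistedness.} Take the meridional disc $\{\theta=0\}$ of a solid torus
block, and prolong it in the $r$-direction into the adjacent neck. As $\psi$
makes a full turn, we reach a torus on which $\alpha(\partial_\varphi)=0$.
Stopping there, we obtain an embedded disc that is tangent to $\ker\alpha$ along
its boundary. So $\ker\alpha$ is overtwisted.

\emph{The integral.} Set $f=r$ near each neck. Near the boundary of a block
$\Sigma\times S^1$ this is a function of $t$ without critical points. Extend it
to a Morse function on~$\Sigma$, and lift that function to the block. The result
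is a Morse--Bott function on $M$ with $\rmd f(R)=0$.
\end{proof}

\section{Vector fields on a neck}
\label{section:neck}
Let $N=[0,1]\times T^2$. By means of the frame
$\partial_r,\partial_{x_1},\partial_{x_2}$ we regard a non-singular vector field
$X$ on $N$ as a map to the sphere $S^2$ of directions. Suppose $X$ is tangent
to~$\partial N$, and $-\partial_r$ is a regular value of this map. Then the
preimage of $-\partial_r$ is a framed link $P(X)$ in the interior of~$N$.

We use the Pontryagin construction \cite[\S7]{miln65} in its relative form:
\emph{if two such vector fields agree on~$\partial N$, and their framed links are
framed cobordant in the interior of~$N$, then they are homotopic relative
to~$\partial N$.} The boundary makes no difference to the usual proof, as it is
mapped to the contractible set $S^2\setminus\{-\partial_r\}$.

\subsection{Framed links}
We think of $\partial_r$ as vertical. Since $N$ is oriented, a framing of a link
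amounts to an orientation of the link and a nowhere vanishing normal vector
field. By a \emph{linear curve} we mean an oriented, simple closed geodesic in
the flat torus.

\begin{defn}
A \emph{stack} $(c_1,\ldots,c_m)$, $m\geq0$, is a link with components
$\{r_i\}\times c_i$, framed by~$\partial_r$, where $0<r_1<\cdots<r_m<1$ and the
$c_i$ are linear curves.
\end{defn}

\begin{lem}
\label{lem:stack}
Every framed link in the interior of $N$ is framed cobordant to a stack.
\end{lem}

\begin{proof}
After an isotopy, which may introduce kinks, the link projects to a generic
diagram on $T^2$ and is framed by~$\partial_r$. We use two moves: oriented
surgery along a horizontal band, and deleting a component that bounds a
horizontal disc in the complement of the others. Both are framed cobordisms,
because $\partial_r$ is nowhere tangent to their traces.

Draw a crossing with one strand running from south-west to north-east, and the
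other from south-east to north-west. Perform a band surgery between the two
western ends, and another between the two eastern ends. This replaces the
crossing by its oriented smoothing and a separate small figure-eight curve, which
contains the crossing. The figure-eight is an unknot $U_\pm$ with framing~$\pm1$,
according to the sign of the crossing.

Do this at every crossing. The components now have disjoint projections, so we
can move them into disjoint slabs $I\times T^2$. Each component is a copy of
$U_\pm$ or a horizontal simple closed curve. Among the latter, we delete the
contractible ones and isotope the others to linear curves. It remains to replace
$U_\pm$, inside its slab, by a stack.

Let $a,b$ be linear curves that intersect exactly once, and let $c$ be a linear
curve in the class $a+b$. The stacks $(a,b)$ and $(b,a)$ have one crossing each.
These crossings have opposite signs, and in both cases the smoothing is isotopic
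to~$c$. With $a$ and $b$ suitably labelled, the move above therefore gives framed
cobordisms
\[ (a,b)\sim c\sqcup U_+\quad\text{and}\quad(b,a)\sim c\sqcup U_-.\]
The curves $c$ and $-c$ cancel: when they lie side by side on one torus, a band
surgery turns them into a contractible curve. Hence
\[ U_+\sim(a,b,-c)\quad\text{and}\quad U_-\sim(b,a,-c).\qedhere\]
\end{proof}

\begin{rem}
Saddle moves are used in a similar way by DeTurck et al.~\cite{dgkmsv} to remove
crossings from diagrams of framed links in~$T^3$. The last display reflects the
known fact that the fundamental group of the space of null-homotopic maps
$T^2\rightarrow S^2$ is a Heisenberg group~\cite{hans74,lath80}. What matters
here is that linear curves generate all of this group, including its centre.
\end{rem}

\subsection{Realising a linear curve}
The following model reverses one fibre of a circle fibration. It is the vector
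field version of a Lutz twist \cite[Section~4.3]{geig08}.

\begin{lem}
\label{lem:model}
Let $c$ be a linear curve. The slab $W=[-1,1]\times T^2$ can be divided into two
blocks and a neck, with $\partial W$ belonging to one of the blocks, and equipped
with an adapted vector field $Z$ such that $P(Z)$ is framed isotopic to the
stack~$(c)$. The fibres of that block are linear curves on~$\partial W$, and $Z$
is constant near~$\partial W$.
\end{lem}

\begin{proof}
Write $(s,\theta)$ for the coordinates on~$T^2$, and introduce polar coordinates
$r=\rho\cos\varphi$, $s=\rho\sin\varphi$ for $\rho<1$. Choose a smooth function
$\chi(\rho)$ equal to $\pi$ for $\rho\leq1/4$ and to $0$ for $\rho\geq1/2$, with
$\chi'<0$ in between. Set
\[ Z=\cos\chi(\rho)\,\partial_\theta+
\sin\chi(\rho)\,\bigl(-\sin\varphi\,\partial_r+\cos\varphi\,\partial_s\bigr),\]
extended by $\partial_\theta$ over the rest of~$W$. The first block is the solid
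torus $\{\rho\leq1/4\}$, with fibre coordinate~$-\theta$. The neck is
$\{1/4\leq\rho\leq1/2\}$. The second block is the remainder, a pair of pants
times~$S^1$, with fibre coordinate~$\theta$. The vector in parentheses equals
$\partial_\varphi/\rho$, so $Z$ is adapted.

We have $Z=-\partial_r$ exactly where $\chi=\varphi=\pi/2$. This value is
regular, since $(\chi,\varphi)$ serve as spherical coordinates on~$S^2$. So
$P(Z)$ is a single $\theta$-circle. Its framing is $\theta$-invariant, and hence
homotopic to~$\partial_r$.

This proves the lemma for one linear curve, namely the $\theta$-circle with one
of its two orientations. Now push the model forward by an element of $\SL(2,\Z)$
acting on~$T^2$. This preserves $\partial_r$ and the orientations of $W$
and~$S^2$, so it carries $P(Z)$, with its orientation and framing, to the framed
link of the new vector field. The lemma follows, as $\SL(2,\Z)$ acts transitively
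on the primitive classes in $H_1(T^2)$.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

\subsection{Making a vector field adapted}
The Euler class $e(X)$ of a non-singular vector field $X$ is that of a
complementary plane field, cooriented by~$X$.

\begin{prop}
\label{prop:homotopy}
Suppose $e(X)$ vanishes on all boundary tori of the blocks in some block
decomposition of~$M$. Then $X$ is homotopic to a vector field adapted to a block
decomposition obtained from the given one by subdividing its necks.
\end{prop}

\begin{proof}
On a block $Q=\Sigma\times S^1$, choose a frame containing~$\partial_\theta$, and
regard $X$ as a map $g\co Q\rightarrow S^2$. The complementary plane field is
$g^*TS^2$, so the value of $e(X)$ on a boundary torus is twice the degree of $g$
on that torus. Hence these degrees vanish. Since $\Sigma$ is planar, the boundary
tori generate $H_2(Q)$, and $H_1(Q)$ is free. It follows that $g$ induces the
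zero map on~$H^2$. As $Q$ has the homotopy type of a $2$-complex, $g$ is
null-homotopic by Hopf's theorem. So after a homotopy on $M$ we may assume that
$X=\partial_\theta$ near every block.

Now consider a neck~$N$. Near each end, $X$ is a constant vector field tangent to
the tori. After a small perturbation in the interior, $P(X)$ is defined, and by
Lemma~\ref{lem:stack} it is framed cobordant to a stack $(c_1,\ldots,c_m)$.
Choose disjoint thin slabs around the tori containing the~$c_i$. Equip the $i$th
slab with the subdivision and the vector field that Lemma~\ref{lem:model}
provides for~$c_i$, rescaled in the $r$-direction.

The $m+1$ complementary slabs become necks. At both ends of each of them, a
constant non-zero vector tangent to the tori is prescribed. Join these two
vectors by a path of such vectors, parametrised by~$r$. We obtain a vector field
$X'$ on $N$ that is adapted to the subdivision and equals $X$ near~$\partial N$.
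Its framed link $P(X')$ is isotopic to $(c_1,\ldots,c_m)$. By the Pontryagin
construction, $X'$ is homotopic to $X$ relative to~$\partial N$. Doing this in
every neck completes the proof.
\end{proof}

\subsection{Conclusion}
The one deep result we need is the following~\cite{elia89}.

\begin{thm}[Eliashberg]
\label{thm:Eliashberg}
Two positive overtwisted contact structures on a closed, oriented $3$-manifold
are isotopic if they are homotopic as cooriented plane fields.\qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `if' part]
Let $L$ be a graph link dual to~$e(\xi)$, and take the block decomposition from
Lemma~\ref{lem:blocks}. Each boundary torus $T$ of a block is disjoint from~$L$,
so $\langle e(\xi),[T]\rangle=L\cdot T=0$.

Let $X$ be a vector field positively transverse to~$\xi$. By
Proposition~\ref{prop:homotopy}, $X$ is homotopic to a vector field adapted to
some block decomposition. Let $\alpha$ be the contact form that
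Proposition~\ref{prop:contact} gives for this decomposition. Its Reeb vector
field is homotopic to~$X$ by Lemma~\ref{lem:adapted}, so $\ker\alpha$ and $\xi$
are homotopic as cooriented plane fields. Both are overtwisted. By
Theorem~\ref{thm:Eliashberg} there is a diffeomorphism $\Phi$ of~$M$, isotopic to
the identity, with $\xi=\ker\Phi^*\alpha$. If $f$ is a Bott integral of~$\alpha$,
then $f\circ\Phi$ is a Bott integral of~$\Phi^*\alpha$.
\end{proof}

The link entered this proof only through the vanishing of $e(\xi)$ on the tori.
Together with the `only if' part, this gives a second form of the criterion.

\begin{cor}
\label{cor:tori}
An overtwisted contact structure is Bott integrable if and only if its Euler
class vanishes on the tori of some block decomposition.\qed
\end{cor}

\begin{rem}
The integral we have constructed has no critical surfaces. Moreover, the solid
torus blocks around $L$ survive the subdivision, and on each of them we may
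choose $f$ with the core as its only critical circle. So any graph link dual to
$e(\xi)$ can be realised, up to isotopy, by Reeb orbits along which the integral
has a local extremum.
\end{rem}

\section{Examples}
\label{section:examples}

\subsection{Lens spaces and torus bundles}
A manifold with a Heegaard splitting of genus one has a block decomposition with
two solid tori and one neck, whose tori are null-homologous. By
Corollary~\ref{cor:tori}, all overtwisted contact structures on~$S^3$, on
$S^1\times S^2$ and on lens spaces are Bott integrable. This recovers results of
\cite{ghs24,ghs-ot}.

A torus bundle over the circle has a block decomposition in which each torus is a
fibre or bounds a solid torus. So an overtwisted contact structure on it is Bott
integrable whenever its Euler class vanishes on the fibre. For the mapping torus
of the cat map, this condition is shown to be necessary in
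\cite[Section~6]{ghs-ot}.

\subsection{A critical Klein bottle}
In Lemma~\ref{lem:pieces} we did not compute the class $u_Q$ for a critical
surface. It need not vanish. Consider the quotient of $S^3\subset\C^2$ by the
free $\Z_4$-action generated by $(z,w)\mapsto(w,-z)$. The standard contact form
descends to the quotient, and so does its Bott integral $|zw|^2$. The nowhere
vanishing section $(-\overline{w},\overline{z})$ of the contact structure is
equivariant, so the Euler class is zero. The critical set in the quotient
consists of a Klein bottle and a single circle, and this circle represents the
element of order~$2$ in $H_1\cong\Z_4$.

Thus the critical circles alone need not represent the dual of the Euler class,
and the formula in Lemma~3.1 of the January 2025 preprint version
of~\cite{ghs-ot} needs a torsion correction in the presence of critical Klein
bottles. The argument in Section~\ref{section:Euler} applies whatever the value
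of~$u_Q$.

\end{document}
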